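\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Exact Universal Relations for the Radio-Frequency Spectrum\\ of Identical Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radio-frequency transition rate of identical bosons with a large scattering length has a $1/\omega^2$ tail proportional to the 3-body contact. Its coefficient has been known only numerically, and only for a noninteracting final spin state. We calculate it in closed form and find that the accepted result must be corrected. The non-oscillating term is exactly zero instead of 9.23, and the amplitude and phase of the log-periodic term also change. The published constants are recovered if the recoil of a close pair is left out. When the final spin state interacts resonantly, the 3-body contact gives the leading term in the tail, with an elementary coefficient. In both cases we derive a sum rule for the mean frequency shift. The closed form, including the vanishing of the non-oscillating term, extends to unequal masses.
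\end{abstract}

\maketitle

Few properties of a strongly interacting quantum gas can be calculated exactly. Among the exceptions are those that probe distances and times so short that only two or three particles take part. If the interactions have a short range and a large scattering length, such a property factors into a few-body coefficient and a {\it contact} that carries all the information about the state. Tan discovered relations of this kind for two-component fermions \cite{Tan}. Some of the most useful ones concern radio-frequency (rf) spectroscopy. The contact fixes the mean frequency shift \cite{shift} and the high-frequency tail \cite{SR}, and its coefficient is known for arbitrary interactions in the final spin state \cite{BKP10}.

For identical bosons, the Efimov effect \cite{Efimov} brings in a second contact \cite{BKP,WC}. Braaten, Kang, and Platter showed that this {\it 3-body contact} adds a $1/k^5$ term to the momentum distribution and a $1/\omega^2$ term to the rf transition rate \cite{BKP}. The coefficient of the first is known precisely from the work of Castin and Werner \cite{CW}, and it has been extended to unequal masses \cite{masses}. The running of the 3-body coupling has also been obtained exactly \cite{CZ}. The coefficient of the rf term, however, is to our knowledge known only from the numerical calculation in Ref.~\cite{BKP}. That calculation was used to search for the 3-body contact in $^{85}$Rb \cite{Wild} and to extract it in $^{39}$K \cite{Fletcher}. It assumes a noninteracting final spin state, and Wild et al.\ pointed out that no prediction was available for final-state effects \cite{Wild}.

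In this letter, we calculate the 3-body term in the rf tail exactly, for both noninteracting and resonant final states. The first result corrects the relation in Ref.~\cite{BKP}, and the second gives a new leading power law. We also obtain the corresponding sum rules and the generalization to unequal masses.

We work in the zero-range limit and set $\hbar=m=1$. The interactions are specified by the scattering length $a$ and the Efimov parameter $\kappa_*$. As in Ref.~\cite{BKP}, the contacts of a state with energy $E$ are normalized by
\begin{equation}
a\frac{\partial E}{\partial a}=\frac{C_2}{8\pi a},\qquad
\kappa_*\frac{\partial E}{\partial\kappa_*}=-2C_3 .
\end{equation}
At $a=\infty$ the trimers have $E=-\kappa^2$ and $C_3=\kappa^2$, where $\kappa=e^{n\pi/s_0}\kappa_*$ for integer $n$. The exponent $s_0=1.006238$ solves $\lambda(s_0)=1$, where
\begin{equation}
\lambda(\nu)=\frac{8\sinh(\pi\nu/6)}{\sqrt3\,\nu\cosh(\pi\nu/2)} .
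\end{equation}
We will also need $\tau=-s_0\lambda'(s_0)=1.36122$.

An rf field with Rabi frequency $\Omega$ and detuning $\omega$ transfers one of the $N$ atoms to a second spin state. The rate is normalized by $\int d\omega\,\Gamma(\omega)=\pi\Omega^2N$. The transferred atom has scattering length $a'$ with each of the others and Efimov parameter $\kappa_*'$ with a pair of them. High frequency means that $|\omega|$ is much larger than $1/a^2$ and the energy scales of the state.

Our first relation is the {\it tail for a noninteracting final state} ($a'=0$). In the notation of Ref.~\cite{BKP},
\begin{subequations}
\label{tail}
\begin{align}
\Gamma(\omega)&\longrightarrow\Omega^2\left[\frac{C_2}{4\pi\omega^{3/2}}
+\frac{G_{\rm rf}(\omega)}{2\omega^2}\,C_3\right],\\
G_{\rm rf}(\omega)&=B_1+B_2\sin[s_0\ln(\omega/\kappa_*^2)+2\phi_{\rm rf}].
\end{align}
\end{subequations}
We will show that
\begin{subequations}
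\label{exact}
\begin{align}
B_1&=0,\\
B_2e^{2i\phi_{\rm rf}}&=-\frac{4^{1+is_0}\sinh\pi s_0}{\tau}\,
{\rm B}(-is_0,\tfrac12)\,(X-Y),
\label{B2}
\end{align}
\end{subequations}
where B is the Euler beta function and
\begin{subequations}
\label{XY}
\begin{align}
X&=\frac{1-{\cal F}(\frac14)+\frac3{32}[{\cal F}'(\frac14)-{\cal F}'(\frac34)]}
{4\sinh^2(\pi s_0/6)},\\
Y&=\frac1{(1-2is_0)\cosh\pi s_0},\\
{\cal F}(x)&={}_2F_1(-is_0,-is_0;\tfrac12-is_0;x).
\end{align}
\end{subequations}
Summing the hypergeometric series gives $X=0.2090+0.0769i$. The other factors are $Y=0.0168+0.0337i$ and ${\rm B}(-is_0,\frac12)=1.7701\,e^{0.9165i}$. Thus
\begin{equation}
B_1=0,\qquad B_2=-12.07,\qquad\phi_{\rm rf}=1.266 .
\end{equation}

The values in Ref.~\cite{BKP} are $B_1=9.23$, $B_2=-13.6$, and $\phi_{\rm rf}=1.33$. The difference can be traced to a single contribution. The exact rate is a sum of three terms, which describe recoil, exchange, and rescattering. The recoil term contributes $-4\pi/\tau$ to $B_1$ and $-Y$ to the last factor in Eq.~(\ref{B2}). If we delete it, we get $B_1=4\pi/\tau=9.232$, $B_2=-13.64$, and $\phi_{\rm rf}=1.332$, which reproduce all three published constants to every quoted digit.

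Our second relation is the {\it tail for a resonant final state}, which applies when $\omega\gg1/a'^2$. With $\Delta=s_0\ln(\kappa_*'/\kappa_*)$, it reads
\begin{equation}
\Gamma(\omega)\longrightarrow\frac{6\Omega^2C_3}{s_0\,\omega^2}\,
\frac{\sin^2\!\Delta\,\sinh\pi s_0}{\cosh\pi s_0-\cos[s_0\ln(\omega/\kappa_*'^2)]} .
\label{restail}
\end{equation}
In this regime the 2-body term is $\Omega^2(1/a-1/a')^2C_2/(4\pi\omega^{5/2})$. Unless the two Efimov spectra coincide, the 3-body contact therefore dominates the tail. At large negative detuning there are also lines at $\omega=-\kappa_n'^2$, where $\kappa_n'=e^{n\pi/s_0}\kappa_*'$. They correspond to the formation of trimers in the final state, and their areas approach $12\pi\Omega^2C_3\sin^2\!\Delta/(s_0\kappa_n')^2$.

The remaining relations are {\it sum rules} for the mean shift with a large frequency cutoff $\omega_c$:
\begin{equation}
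N\bar\omega=\frac1{\pi\Omega^2}\int_{-\omega_c}^{\omega_c}\!d\omega\,\omega\,\Gamma(\omega).
\end{equation}
For a resonant final state, we place $-\omega_c$ at the geometric mean of two neighboring trimer lines, $\omega_c=e^{\pi/s_0}\kappa_n'^2$. As $n\to\infty$,
\begin{equation}
N\bar\omega\longrightarrow\frac{1/a-1/a'}{4\pi}\,C_2-\frac{3\sin2\Delta}{s_0}\,C_3 .
\label{sumres}
\end{equation}
This is the bosonic counterpart of the sum rule in Ref.~\cite{shift}. For a noninteracting final state,
\begin{align}
N\bar\omega\longrightarrow{}&\left(\frac{\sqrt{\omega_c}}{2\pi^2}-\frac1{4\pi a}\right)C_2-D\,C_3
\nonumber\\
&-\frac{B_2}{2\pi s_0}\cos[s_0\ln(\omega_c/\kappa_*^2)+2\phi_{\rm rf}]\,C_3 .
\label{sumfree}
\end{align}
There is no term proportional to $\ln\omega_c$, so the constant $D$ is universal:
\begin{subequations}
\label{D}
\begin{align}
D&=\frac4\tau\left[1-\frac{y(\frac\pi3)+\frac{\sqrt3}8[y'(\frac{2\pi}3)-y'(\frac\pi3)]}
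{4\sinh^2(\pi s_0/6)}\right],\\
y(\vartheta)&=\int_0^\vartheta\!dt\,\cot t\,\sinh(s_0t)\sinh[s_0(\vartheta-t)].
\end{align}
\end{subequations}
The values $y(\frac\pi3)=0.5877$, $y'(\frac\pi3)=1.1801$, and $y'(\frac{2\pi}3)=2.4588$ give $D=0.851$.

We now derive these relations. Let $H'$ be the Hamiltonian after atom 1 has been transferred. For an initial eigenstate $\Psi$, the rate is $\Gamma=\Omega^2\,{\rm Im}\,{\cal R}(\omega+i0)$, where
\begin{equation}
{\cal R}(\omega)=N\langle\Psi|(H'-E-\omega)^{-1}|\Psi\rangle .
\end{equation}
Mixed states are averages of this expression. The short-time operator product expansion (OPE) \cite{BKP10,BKP} gives
\begin{equation}
{\cal R}=-\frac N\omega+\frac{w(\omega)C_2+F_{\rm rf}(\omega)C_3}{\omega^2}+o(|\omega|^{-2}),
\label{OPE}
\end{equation}
with coefficients that do not depend on the state. One-body operators with derivatives are absent, because the response of an isolated atom is exactly $-1/\omega$. The 2-body coefficient is fixed by the 2-body problem \cite{BKP10}:
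\begin{equation}
w=\frac{(1/a'-1/a)(\mu-1/a)}{4\pi(\mu-1/a')},\qquad\mu=(-\omega)^{1/2}.
\label{w}
\end{equation}
Like Ref.~\cite{BKP}, we take the contact densities to be the only other scalar operators with scaling dimension up to 5. This is consistent with the absence of a 4-body parameter at leading order \cite{PHM}.

The OPE is our only assumption, and it serves only to carry the result from one state to all others. Corrections to $F_{\rm rf}$ from finite $a$ are suppressed by powers of $1/(a\mu)$, and similarly for $a'$ in the resonant case. We can therefore determine $F_{\rm rf}$ from a trimer at $a=\infty$, as was done for the momentum tail in Ref.~\cite{BKP}. For the trimer we obtain Eq.~(\ref{OPE}) directly, so the correction to the published relation does not depend on the OPE.

Consider three atoms with momenta $\bm k_i$ that sum to zero. Let $\bm p_i=\sqrt3\,\bm k_i/2$, and let $\bm q_i$ be the relative momentum of the other two atoms. The kinetic energy is $H_0=p_i^2+q_i^2$, and we use the measure $d^3p\,d^3q/(2\pi)^6$. Different Jacobi momenta are related by $\bm p_j=-\sin\theta\,\bm p_i\pm\cos\theta\,\bm q_i$ with $\theta=\pi/6$. We keep $\theta$ general for later use. We write $|f\rangle_i$ for a function $f(p_i)$ that is independent of $\bm q_i$, and we set $G_0(\mu)=(H_0+\mu^2)^{-1}$, with $\mu>0$ for now.

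The 3-body problem is diagonalized by the substitution \cite{MF}
\begin{equation}
p=\mu\sinh\xi,\qquad\chi_f(\xi)=p\sqrt{\mu^2+p^2}\,f(p).
\end{equation}
We extend $\chi_f$ as an odd function and define the bilinear form $(\chi,\chi')=\int_0^\infty d\xi\,\chi\chi'$. Then
\begin{equation}
{}_i\langle f|G_0|g\rangle_j=\frac1{8\pi^3}\big(\chi_f,[K_{ij}-\delta_{ij}]\chi_g\big).
\label{G0}
\end{equation}
Here $K_{ii}=0$, and for $i\ne j$ the operator $K_{ij}$ multiplies the Fourier transform in $\xi$ by
\begin{equation}
K_\theta(\nu)=\frac{2\sinh\theta\nu}{\nu\sin2\theta\,\cosh(\pi\nu/2)} .
\end{equation}
For $i=j$, Eq.~(\ref{G0}) follows from the $\bm q$ integral, which is $-\sqrt{\mu^2+p^2}/4\pi$ after a $\mu$-independent linear divergence is dropped. For $i\neq j$, the angular integral gives the kernel
\begin{equation}
\frac{L(\xi-\xi')-L(\xi+\xi')}{\pi\sin2\theta},\quad
L(\xi)=\ln\frac{\cosh\xi+\sin\theta}{\cosh\xi-\sin\theta},
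\label{kernel}
\end{equation}
and the Fourier transform of $L$ is $\pi\sin2\theta\,K_\theta(\nu)$. Note that $\lambda=2K_{\pi/6}$.

For a wavefunction $G_0\sum_j|f_j\rangle_j$, the zero-range condition on the pair opposite to atom $i$ is $\chi_i=\sum_jK_{ij}\chi_j$. This is the Skorniakov--Ter-Martirosian (STM) equation at $a=\infty$ \cite{STM}. Its symmetric solution at energy $-\kappa^2$ is \cite{MF,CW}
\begin{subequations}
\begin{align}
\Psi_\kappa&=G_0(\kappa)\textstyle\sum_i|f\rangle_i,\\
f(p)&={\cal N}\,\frac{\sin[s_0\,{\rm arcsinh}(p/\kappa)]}{p\sqrt{\kappa^2+p^2}} .
\end{align}
\end{subequations}
At large $p$, $f$ approaches $f_\infty={\cal N}p^{-2}\sin[s_0\ln(2p/\kappa)]$. The Efimov parameter is a boundary condition on the phase of this oscillation \cite{STM}.

We need the overlap of two such solutions with the same ${\cal N}$. The product $(\mu^2-\kappa^2)\langle\Psi_\mu|\Psi_\kappa\rangle$ is the matrix element of $G_0(\kappa)-G_0(\mu)$ between their sources. It converges absolutely, so we can multiply the source of $\Psi_\kappa$ by $(2p/\kappa)^{-\epsilon}$, treat the two terms separately, and let $\epsilon\to0^+$. The $G_0(\mu)$ term vanishes by the STM equation. In the $G_0(\kappa)$ term, $(\lambda-1)\chi$ is $O(\epsilon)$, so only large $\xi$ contributes. There $(\lambda-1)\chi\simeq{\cal N}\epsilon\lambda'(s_0)e^{-\epsilon\xi}\cos s_0\xi$, and it multiplies ${\cal N}\sin[s_0\xi-s_0\ln(\mu/\kappa)]$. The result is
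\begin{equation}
\langle\Psi_\mu|\Psi_\kappa\rangle=\frac{3\tau{\cal N}^2}{16\pi^3s_0}\,
\frac{\sin[s_0\ln(\mu/\kappa)]}{\mu^2-\kappa^2}.
\label{overlap}
\end{equation}
The trimer is therefore normalized if ${\cal N}^2=32\pi^3\kappa^2/3\tau$. Its 2-body contact is
\begin{equation}
C_2=6\!\int\!\frac{d^3p}{(2\pi)^3}f^2=\frac{8\pi^2}{\tau}(1-{\rm sech}\,\pi s_0)\,\kappa .
\end{equation}
This equals $53.097\kappa$, in agreement with Ref.~\cite{CW}.

Suppose first that $a'=0$, so that only atoms 2 and 3 interact in the final state. Let $G'(\mu)=(H'+\mu^2)^{-1}$ and $S=|f\rangle_2+|f\rangle_3$. The trimer already obeys the zero-range condition for that pair, so $\Psi_\kappa=G'(\kappa)S$. Partial fractions then give the exact response
\begin{equation}
{\cal R}=-\frac3\omega+\frac{3[T(\mu)-T(\kappa)]}{\omega^2},
\label{Rtrimer}
\end{equation}
where $T(\mu)=\langle S|G'(\mu)|S\rangle$ and $\mu^2=\kappa^2-\omega$. The difference between this $\mu$ and $(-\omega)^{1/2}$ affects only the remainder in Eq.~(\ref{OPE}). We have $G'S=G_0(S+|g\rangle_1)$, and the condition on the pair 23 requires $\chi_g=\lambda\chi_f$. Equation~(\ref{G0}) now gives
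\begin{equation}
T(\mu)=\frac{(\chi_f,M\chi_f)}{8\pi^3},\qquad M=-2+\lambda+\lambda^2 .
\label{M}
\end{equation}
The three terms in $M$ are the recoil, exchange, and rescattering terms. The first comes from $i=j$ in Eq.~(\ref{G0}), the second from interference between the pairs 12 and 13, and the third from the interaction of atoms 2 and 3. Since $M=(\lambda-1)(\lambda+2)$, we have $M(s_0)=0$.

The difference in Eq.~(\ref{Rtrimer}) converges, so we again multiply $f$ by $(2p/\kappa)^{-\epsilon}$ and let $\epsilon\to0^+$. In this limit $T(\kappa)$ vanishes. Indeed, at $\mu=\kappa$ we have $\chi_f={\cal N}r(\xi)\sin s_0\xi$ with $r=|2\sinh\xi|^{-\epsilon}$, and $M$ annihilates $\sin s_0\xi$. Hence $T(\kappa)$ is proportional to the double integral of $[r(\xi)-r(\xi')]^2\sin s_0\xi\,\sin s_0\xi'$ against the exponentially decaying kernel of $\lambda+\lambda^2$. The integrand is $O(\epsilon^2)$ over a range of $\xi$ of order $1/\epsilon$, so $T(\kappa)=O(\epsilon)$.

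To expand $T(\mu)$ for $\mu\gg\kappa$, we write the integral in the recoil term as
\begin{equation}
(\chi_f,\chi_f)=\int_0^\infty\!\!dp\,p^2f^2\big[\mu+(\sqrt{\mu^2+p^2}-\mu)\big].
\label{split}
\end{equation}
The first piece contributes $-\mu C_2/4\pi$ to $3T$, which is the term $wC_2$ in Eq.~(\ref{OPE}). Everywhere else we can replace $f$ by $f_\infty$. To bound the error, we use
\begin{equation}
|f-f_\infty|\le{\rm const}\times{\cal N}p^{-2}\min(1,\kappa^2/p^2).
\end{equation}
In the second piece of Eq.~(\ref{split}), the factor in parentheses is at most $p^2/2\mu$, so the error is $O({\cal N}^2\kappa/\mu)$. The kernel in Eq.~(\ref{kernel}) is bounded by a constant times $\tanh\xi\tanh\xi'\,e^{-|\xi-\xi'|}$. Thus $\lambda$ and $\lambda^2$ map functions of size $\coth\xi$ to functions of size $\tanh\xi$. The error in the other two terms is then at most of order ${\cal N}^2\!\int d\xi\,\min[1,\kappa^2/(\mu\sinh\xi)^2]$, which is also $O({\cal N}^2\kappa/\mu)$.

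These bounds are uniform for small $\epsilon$. They extend to $|\arg\mu|\le\pi/2$, and so to real positive $\omega$, if the $p$ contours are rotated together with $\mu$. At the ends of that range the branch points $p=\pm i\kappa$ are avoided by a detour of size $\kappa/|\mu|$ in $\xi$, where the kernel is analytic. For the trimer, the remainder in Eq.~(\ref{OPE}) is therefore $O(|\omega|^{-5/2})$.

After the replacement, $\chi_f$ becomes ${\cal N}\,{\rm Im}[(2\mu/\kappa)^\sigma\chi_\sigma]$, where $\sigma=is_0-\epsilon$ and $\chi_\sigma=\coth\xi\,|\sinh\xi|^\sigma$. We define $J(\sigma,\sigma')=(\chi_\sigma,M\chi_{\sigma'})$, with the recoil term subtracted as in Eq.~(\ref{split}). Using $3{\cal N}^2/8\pi^3=4C_3/\tau$, we find for real $\mu$
\begin{align}
F_{\rm rf}=\frac2\tau\lim_{\epsilon\to0^+}\Big\{&(2\mu/\kappa)^{-2\epsilon}J(\sigma,\sigma^*)
\nonumber\\
&-{\rm Re}\big[(2\mu/\kappa)^{2\sigma}J(\sigma,\sigma)\big]\Big\}.
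\label{FJ}
\end{align}

It remains to calculate $J$. Let $\Sigma=\sigma+\sigma'$, with the real parts of $\sigma$, $\sigma'$, and $\Sigma$ between $-1$ and 0. The recoil integral is
\begin{align}
I_0&=\int_0^\infty\!dx\,x^{\Sigma-2}(\sqrt{1+x^2}-1)\nonumber\\
&=\frac{{\rm B}(-\Sigma/2,\frac12)}{2(1-\Sigma)\cos(\pi\Sigma/2)} .
\end{align}
For the other terms, we introduce $h_\sigma=\cosh^\sigma\xi$. We have $\chi_\sigma=\sigma^{-1}\partial_\xi|\sinh\xi|^\sigma$ and $\sum_\pm h_\sigma(\xi\pm i\pi/2)=2\cos(\pi\sigma/2)|\sinh\xi|^\sigma$. The Fourier transforms are therefore related by
\begin{equation}
\hat\chi_\sigma(\nu)=\frac{i\nu\cosh(\pi\nu/2)}{\sigma\cos(\pi\sigma/2)}\,\hat h_\sigma(\nu).
\end{equation}
The factor $\nu\cosh(\pi\nu/2)$ cancels the $\nu$-dependent denominator of $K_\theta$. Parseval's identity then reduces both $I_1(\theta)=(\chi_\sigma,K_\theta\chi_{\sigma'})$ and $I_2(\theta,\theta')=(K_\theta\chi_\sigma,K_{\theta'}\chi_{\sigma'})$ to one function:
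\begin{subequations}
\begin{align}
I_1&=\frac{W'(\frac\pi2+\theta)-W'(\frac\pi2-\theta)}{2c\sin2\theta},\\
I_2&=\frac{W(\theta+\theta')-W(\theta-\theta')}{c\sin2\theta\,\sin2\theta'},
\end{align}
\end{subequations}
where $c=\sigma\sigma'\cos(\pi\sigma/2)\cos(\pi\sigma'/2)$ and, for $|\vartheta|<\pi$,
\begin{align}
W(\vartheta)&=\int\!\frac{d\nu}{2\pi}\cosh(\vartheta\nu)\,\hat h_\sigma\hat h_{\sigma'}\nonumber\\
&=\int_{-\infty}^\infty\!\!d\xi\;h_\sigma(\xi+\tfrac i2\vartheta)\,h_{\sigma'}(\xi-\tfrac i2\vartheta).
\end{align}

Let $t_\pm=\tanh(\xi\pm\frac i2\vartheta)$, and let $\langle\cdots\rangle$ denote an insertion into the last integral. Shifting the contour moves all the $\vartheta$ dependence into either factor. This gives $W'=i\sigma\langle t_+\rangle=-i\sigma'\langle t_-\rangle$ and $W''=\sigma\sigma'\langle t_+t_-\rangle$. The identity $t_+-t_-=i\tan\vartheta\,(1-t_+t_-)$ then implies
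\begin{equation}
W''=\Sigma\cot\vartheta\;W'+\sigma\sigma'W .
\label{ODE}
\end{equation}
This is a hypergeometric equation in $\sin^2(\vartheta/2)$. The solution that is even and analytic at $\vartheta=0$ is
\begin{equation}
W=W(0)\;{}_2F_1\big(-\sigma,-\sigma';\tfrac{1-\Sigma}2;\sin^2\tfrac\vartheta2\big),
\end{equation}
with $W(0)={\rm B}(-\Sigma/2,\frac12)$. Combining the three terms as $J=-2I_0+2I_1(\frac\pi6)+4I_2(\frac\pi6,\frac\pi6)$, we obtain
\begin{align}
J={}&\frac{16}{3c}\Big\{W(\tfrac\pi3)-W(0)
+\tfrac{\sqrt3}8\big[W'(\tfrac{2\pi}3)-W'(\tfrac\pi3)\big]\Big\}\nonumber\\
&-\frac{W(0)}{(1-\Sigma)\cos(\pi\Sigma/2)} .
\label{J}
\end{align}

For $\sigma=\sigma'=is_0$, the equation $\lambda(s_0)=1$ gives $16/3c=-1/[4\sinh^2(\pi s_0/6)]$. Equation~(\ref{J}) becomes $J={\rm B}(-is_0,\frac12)(X-Y)$, with $X$ and $Y$ as in Eqs.~(\ref{XY}).

For $\sigma'=\sigma^*$, we have $\Sigma=-2\epsilon$ and $W(0)=1/\epsilon+O(1)$. Also $16/3c=1/[4\sinh^2(\pi s_0/6)]+O(\epsilon^2)$. Solving Eq.~(\ref{ODE}) to first order in $\Sigma$ gives $W/W(0)=\cosh s_0\vartheta+\Sigma\,y(\vartheta)$. Thus $J$ has a pole $M(s_0)/2\epsilon$. In Eq.~(\ref{FJ}) this pole would produce an ultraviolet divergence and a term $-[2M(s_0)/\tau]\ln\mu$, and hence
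\begin{equation}
B_1=2\pi M(s_0)/\tau .
\end{equation}
Without recoil, $M(s_0)$ would be 2. The coefficient of the logarithm would then be $-4/\tau=-2.94$, which is the coefficient of the divergent logarithm reported in Ref.~\cite{BKP}. With all three terms the pole is absent, and $J(\sigma,\sigma^*)$ tends to $\tau D/2$, with $D$ given by Eqs.~(\ref{D}). The complete coefficient is finite:
\begin{equation}
F_{\rm rf}=D+\frac{B_2}{2\sinh\pi s_0}\cos[s_0\ln(-\omega/\kappa_*^2)+2\phi_{\rm rf}].
\label{Ffree}
\end{equation}
Taking $G_{\rm rf}=2\,{\rm Im}\,F_{\rm rf}(\omega+i0)$ gives Eqs.~(\ref{tail}) and (\ref{exact}).

The recoil term can be checked directly at real frequency. Its exact contribution to the rate for the trimer is
\begin{equation}
\frac{\Omega^2}{4\pi\omega^2}\int\!\frac{d^3p}{(2\pi)^3}\,6f^2(p)\,
{\rm Re}\sqrt{\omega-\kappa^2-p^2}.
\end{equation}
This is the rate for breaking up a close pair whose motion relative to the third atom takes up the energy $p^2$. Replacing the square root by $\sqrt\omega$ gives the $C_2$ tail. The remainder comes from $p\sim\sqrt\omega$, where $p^4f^2$ oscillates about ${\cal N}^2/2$. Since $\int_0^\infty dx\,x^{-2}({\rm Re}\sqrt{1-x^2}-1)=-\pi/2$, it contributes $-4\pi/\tau$ to $B_1$. Castin and Werner found a similar cancellation in the momentum distribution, where their term $n_{\rm II}$ plays the role of the recoil term \cite{CW}.

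For a resonant final state, we match at $a=a'=\infty$, where $w=0$. The Hamiltonian $H'$ then differs from the initial one only through the 3-body boundary condition. Both $\Psi_\kappa$ and $\Psi_\mu$ satisfy the Schr\"odinger equation and all three pair conditions, so
\begin{equation}
(H'+\mu^2)^{-1}\Psi_\kappa=\frac{\Psi_\kappa-b\,\Psi_\mu}{\mu^2-\kappa^2}.
\end{equation}
The source of the right side must behave as $p^{-2}\sin[s_0\ln(2p/\kappa_*')]$ at large $p$. For the trimer with $\kappa=\kappa_*$, this fixes $b=-\sin\Delta/\sin[s_0\ln(\mu/\kappa_*')]$. The overlap in Eq.~(\ref{overlap}) then gives Eq.~(\ref{OPE}) with
\begin{equation}
F_{\rm rf}=\frac{3\sin2\Delta}{s_0}+\frac{6\sin^2\!\Delta}{s_0}\cot[s_0\ln(\mu/\kappa_*')].
\label{Fres}
\end{equation}
Its imaginary part at $\mu=-i\sqrt\omega$ is the tail in Eq.~(\ref{restail}). Its poles at $\mu=\kappa_n'$ are the trimer lines, and their residues give the areas stated above.

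The sum rules follow from the analyticity of ${\cal R}$ off the real axis, which implies
\begin{equation}
N\bar\omega=-\frac1{2\pi i}\oint_{|\omega|=\omega_c}\!d\omega\,\omega\,{\cal R}(\omega).
\end{equation}
By Eq.~(\ref{OPE}), this is minus the average of $wC_2+F_{\rm rf}C_3$ over $|\arg\mu|<\pi/2$ at $|\mu|=\sqrt{\omega_c}$. Inserting Eq.~(\ref{w}) with $a'=0$ and Eq.~(\ref{Ffree}) gives Eq.~(\ref{sumfree}). In the resonant case, $w\to(1/a'-1/a)/4\pi$. For our choice of $\omega_c$, the cotangent in Eq.~(\ref{Fres}) is odd in $\arg\mu$ and averages to zero. This leaves Eq.~(\ref{sumres}).

The same derivation applies to three atoms with arbitrary masses $m_i$, provided their only Efimov channel has zero angular momentum. We scale the Jacobi momenta so that $H_0=p_i^2+q_i^2$, and we again write the trimer energies as $-\kappa^2$. Equation~(\ref{G0}) then holds with $K_{ij}=K_{\theta_{ij}}$, where
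\begin{equation}
\sin^2\theta_{ij}=\frac{m_im_j}{(m_i+m_k)(m_j+m_k)}
\end{equation}
and $k$ labels the third atom. The index $i$ runs over the atoms whose opposite pair is resonant. The exponent $s_0$ and the trimer amplitudes $\chi_i={\cal N}v_i\sin s_0\xi$ are determined by $K(s_0)v=v$. If atom 1 is transferred to a noninteracting state, the multiplier in Eq.~(\ref{M}) becomes
\begin{equation}
M=\sum_{i,j\ne1}v_iv_j\,(-\delta_{ij}+K_{ij}+K_{i1}K_{1j}).
\end{equation}
If the pair 23 is not resonant, the last term is omitted and $v_1=0$.

At $\nu=s_0$, the eigenvalue equation shows that the first two terms sum to $-v_1^2$ and the last to $v_1^2$. Hence $B_1=0$ {\it for every mass ratio}. This is in contrast to the $1/k^5$ momentum tail, which acquires a non-oscillating part for unequal masses \cite{masses}. The oscillating term is given by
\begin{subequations}
\begin{align}
B_2e^{2i\phi_{\rm rf}}&=\frac{4^{1+is_0}\,n_1\sinh\pi s_0}{s_0\,v^TK'(s_0)v}\,J,\\
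J&=-(v_2^2+v_3^2)I_0+2v_2v_3I_1(\theta_{23})\nonumber\\
&\quad+\sum_{i,j\ne1}v_iv_jI_2(\theta_{1i},\theta_{1j}),
\end{align}
\end{subequations}
where the integrals are evaluated at $\sigma=\sigma'=is_0$, and $n_1$ is the number of atoms in the trimer that are identical to atom 1, including itself. For equal-mass fermions with three spin states, $G_{\rm rf}$ is one third of its value for bosons. For an impurity of mass $m_I$ ejected from a gas of weakly interacting bosons of mass $m_B$, we have $v_2=v_3=1$ and $J=2[I_1(\theta)-I_0]$, with $\sin\theta=m_B/(m_B+m_I)$.

These results affect the interpretation of existing measurements. For the value $\kappa_*=39~\mu{\rm m}^{-1}$ measured in $^{85}$Rb, the zero of $G_{\rm rf}$ near $2\pi\times27$~kHz \cite{Wild} moves to about $2\pi\times15$~kHz. The calibration of $C_3$ in Ref.~\cite{Fletcher} uses the constant 1.25, which is the non-oscillating part of $F_{\rm rf}$ from Ref.~\cite{BKP} with its logarithm dropped. The corresponding constant in Eq.~(\ref{Ffree}) is $D=0.851$. We have not reanalyzed either experiment, and we have not calculated the effects of 3-body losses or the crossovers at $\omega\sim1/a^2$ and $\omega\sim1/a'^2$. Equation~(\ref{restail}) suggests a more direct measurement. A transition between spin states with nearly equal large scattering lengths but different Efimov parameters suppresses the 2-body background, leaving a positive $1/\omega^2$ tail whose strength measures the 3-body contact.

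\end{document}
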